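\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\arabic*)}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spn}{span}
\newcommand{\C}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
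\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sC}{\mathsf C}
\newcommand{\df}[1]{{\bf #1}}
\renewcommand{\subset}{\subseteq}

\title{Symmetries of One Level of a Free Spectrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evert, Helton, Klep and McCullough found normal forms for the free spectrahedra
that are invariant, at every level, under all scalar rotations or under all
left multiplications by unitaries. We show that one unitary acting at one
level forces these normal forms. It suffices that the level $n$ be at least
the size $m$ of the largest irreducible summand of a minimal pencil.

More generally, we find every real linear symmetry of a single level, with no
assumption that the symmetry is a free map. The one-parameter groups are
classified for $n\ge m$, and all linear isomorphisms for $n\ge m+1$. Both
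bounds are optimal for every $m\ge2$.

For $n\ge\max\{m,2\}+2$ linearity can be dropped as well. In particular, for a
pencil with linearly independent coefficients, the interior of level $n$ is
biholomorphic to a circular domain containing the origin exactly when a free
birational change of variables makes the pencil block superdiagonal.
\end{abstract}

\maketitle

\section{Introduction}

Let $M_n$ denote the complex $n\times n$ matrices. For $A\in M_d^g$ and
$X\in M_n^g$ put
\[
 \Lambda_A(X)=\sum_{j=1}^g A_j\ot X_j,\qquad
 L_A(X)=I-\Lambda_A(X)-\Lambda_A(X)^*.
\]
The \df{free spectrahedron} $\cD_A$ has as its \df{level} $n$ the convex set
$\cD_A(n)=\{X\in M_n^g: L_A(X)\succeq0\}$, whose interior we denote by
$\cP_A(n)$. The tuple $A$ is \df{minimal} if no restriction of $A$ to a proper
reducing subspace defines the same free spectrahedron.

A free spectrahedron is \df{circular} if each of its levels is invariant under
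all the maps $X\mapsto e^{it}X$. It is \df{free circular} if each level is
invariant under $X\mapsto UX=(UX_1,\dots,UX_g)$ for all unitaries $U$. Evert,
Helton, Klep and McCullough \cite[Theorem 1.1]{EHKM} proved, for minimal $A$,
that $\cD_A$ is circular if and only if $A$ is unitarily equivalent to a direct
sum of \df{block superdiagonal} tuples
\begin{equation}\label{eq:super}
 \begin{pmatrix}0&A(1)&&\\&\ddots&\ddots&\\&&0&A(k)\\&&&0\end{pmatrix},
\end{equation}
and that it is free circular if and only if $A$ is unitarily equivalent to a
tuple
\begin{equation}\label{eq:ball}
 \begin{pmatrix}0&F\\0&0\end{pmatrix}.
\end{equation}
In the second case $\cD_A$ is a \df{matrix pencil ball}.

McCullough and Tuovila \cite{MT} later treated the torus of coordinatewise
rotations. Bettiol, Kummer and Mendes \cite{BKM} showed that an ordinary
spectrahedron invariant under a compact group is defined by an equivariant
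pencil, in general larger than the given one. Free bianalytic maps were
determined for generic pencils and for matrix pencil balls in
\cite{AHKM,HKMV}. In the results on free spectrahedra just listed, the symmetry
is assumed at all levels, and it is either a left multiplication or a free map
(one that respects direct sums and similarities). This article removes both
assumptions.

\subsection{Main Results}

Throughout, $A\in M_d^g$ is nonzero and minimal. After a unitary change of
basis, $A=A^1\oplus\dots\oplus A^\nu$, where the $A^i\in M_{d_i}^g$ are nonzero,
pairwise inequivalent, and irreducible (they have no proper reducing subspace).
Thus $A$ generates the $C^*$-algebra $\cA=\bigoplus_i M_{d_i}$. Let
\[
 m=m(A)=\max_i d_i.
\]
The set $\cD_A$ is not assumed to be bounded.

\subsubsection{One unitary at one level}

\begin{theorem}\label{thm:one}
Suppose $n\ge m$ and $U\cD_A(n)\subset\cD_A(n)$ for a single unitary $U\in M_n$.
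\begin{enumerate}
\item If $U=\omega I$ and $\omega^k\ne1$ for $1\le k\le d$, then $A$ is
unitarily equivalent to a direct sum of tuples \eqref{eq:super}.
\item If $U$ is not a multiple of $I$, then $A$ is unitarily equivalent to a
tuple \eqref{eq:ball}.
\end{enumerate}
For every $m\ge2$ both statements fail for $n=m-1$, even if invariance under
all unitaries is assumed.
\end{theorem}

\begin{proof}
See Subsection \ref{sec:proofone} and Example \ref{ex:hidden}. Part (1) needs
little beyond the arguments of \cite{EHKM}. Part (2) is deduced from the next
theorem.
\end{proof}

\subsubsection{All linear symmetries}

Let $\cV=\cV_A=\spn\{A_j,A_j^*:1\le j\le g\}$ and
\[
 \cK_A(n)=\{Z\in\cV\ot M_n: Z=Z^*,\ Z\preceq I\}.
\]
The map $X\mapsto\Lambda_A(X)+\Lambda_A(X)^*$ identifies $\cK_A(n)$ with the
quotient of $\cD_A(n)$ by the largest real subspace it contains. So every real
linear isomorphism between levels of free spectrahedra induces one between the
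sets $\cK$, and we state the result for these. The \df{multiplier algebra}
\[
 \cM=\cM_A=\{a\in\cA: a\cV\subset\cV,\ \cV a\subset\cV\}
\]
is a unital $C^*$-algebra, a two-sided relative of the operator space
multipliers of \cite{BEZ}. If $e\in\cM$ is a central projection of $\cA$, define
the \df{transposition on $e$} by $\tau_e(Z)=(eZ)^T+(I-e)Z$ for
$Z\in\cA\ot M_n$. Here $T$ is the transpose in $M_{dn}$, and tensor factors
equal to $I$ are suppressed.

\begin{theorem}\label{thm:linear}\mbox{}
\begin{enumerate}
\item If $n\ge m$, then the continuous one-parameter groups of real linear maps
preserving $\cK_A(n)$ are exactly the groups $Z\mapsto e^{itN}Ze^{-itN}$ with
\[
 N=N_0\ot I+N_1,\qquad N_0=N_0^*\in\cA,\quad [N_0,\cV]\subset\cV,\qquad
 N_1=N_1^*\in\cM\ot M_n.
\]
\item If $B$ is also nonzero and minimal and $n>\max\{m(A),m(B)\}$, then the
real linear bijections $\cK_A(n)\to\cK_B(n)$ are exactly the maps
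\[
 Z\mapsto u(w\ot I)\,\tau_e(Z)\,(w\ot I)^*u^*,
\]
where $e\in\cM_A$ is a central projection of $\cA$, $w$ is a unitary with
$w\tau_e(\cV_A)w^*=\cV_B$, and $u$ is a unitary in $\cM_B\ot M_n$.
\end{enumerate}
For every $m\ge2$, part {\rm(1)} fails for $n=m-1$ and part {\rm(2)} fails for
$n=m$.
\end{theorem}

\begin{proof}
Part (1) is proved in Section \ref{sec:groups}. Part (2) and the optimality
of the bounds are proved in Section \ref{sec:iso}.
\end{proof}

The two normal forms of \cite{EHKM} illustrate the two terms of $N$. For
\eqref{eq:super} there is a grading operator $N_0$ with $[N_0,A_j]=A_j$. For
\eqref{eq:ball} the projection onto the first block lies in $\cM$. By part (1),
gradings and multipliers account for every continuous linear symmetry. When
$\cV_A$ and $\cV_B$ are $C^*$-algebras, part (2) reduces to the finite
dimensional case of Kadison's description \cite{Kad} of unital order
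isomorphisms.

\subsubsection{Holomorphic symmetries}

Suppose $A_1,\dots,A_g$ are linearly independent, and let $\cX$ be their span.
Identify $X$ with $Z=\Lambda_A(X)$. If $\eta\in\cA$ and $\cX\eta\cX\subset\cX$,
then $Z\mapsto Z(I-\eta Z)^{-1}$ is a free birational map. It is
\df{convexotonic} in the sense of \cite{AHKM}.

\begin{theorem}\label{thm:holo}
Suppose $A_1,\dots,A_g$ are linearly independent and $n\ge\max\{m,2\}+2$. There
are a minimal tuple $E$ and a free bianalytic map $\cP_A\to\cP_E$, given by a
translation followed by a convexotonic map, such that every compact connected
group of holomorphic automorphisms of $\cP_E(n)$ is conjugate, by an
automorphism, to a group of linear maps. Moreover:
\begin{enumerate}
\item $\cP_A(n)$ is biholomorphic to a circular domain containing $0$ if and only
if $E$ is unitarily equivalent to a direct sum of tuples \eqref{eq:super};
\item $\cP_A(n)$ is biholomorphic to a domain in $M_n^g$ that contains $0$ and is
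invariant under $X\mapsto UXV$ for all unitaries $U,V$ if and only if $E$ is
unitarily equivalent to a tuple \eqref{eq:ball}.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{sec:holo}.
\end{proof}

The automorphisms and biholomorphisms here are the ordinary ones of several
complex variables. In contrast with the first two theorems, we do not know the
optimal level in Theorem \ref{thm:holo}.

\subsection{Reader's Guide}
Section \ref{sec:prelim} contains three lemmas used throughout. In Section
\ref{sec:groups} we show that an infinitesimal symmetry is built from left and
right multiplications, and then implement these by multipliers. The hardest
case is that of a summand whose size equals the level. Section \ref{sec:iso}
passes from connected groups to arbitrary linear maps and gives the examples.
Section \ref{sec:holo} treats holomorphic maps and depends only on Section
\ref{sec:prelim}.

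\section{Minimal Pencils and Their Boundary Points}\label{sec:prelim}

Let $\pi_i:\cA\to M_{d_i}$ be the coordinate maps; the same symbol denotes their
ampliations. We use two known theorems. The Gleichstellensatz
(\cite{HKM,Zal}; see \cite[Proposition 2.2]{EHKM}) says that minimal tuples with
the same free spectrahedron are unitarily equivalent. The Effros--Winkler
theorem \cite{EW} says that if $\Gamma$ is a closed matrix convex set containing
$0$ and $Y\in M_k^g\setminus\Gamma$, then there is $X\in M_k^g$ with
$L_X\succeq0$ on $\Gamma$ and $L_X(Y)\not\succeq0$. Note that $L_X(Y)$ and
$L_Y(X)$ are unitarily equivalent. Also, by Carath\'eodory's theorem, the matrix
convex hull of a compact set of tuples of bounded size is closed.

\begin{lemma}\label{lem:gleich}
Let $A,B$ be minimal and $n\ge\max\{m(A),m(B)\}$. If $\cD_A(n)=\cD_B(n)$, then
$A$ and $B$ are unitarily equivalent. If $T:\cV_A\to\cV_B$ is a linear bijection
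preserving adjoints and $(T\ot\id)\cK_A(n)=\cK_B(n)$, then $Ty=wyw^*$ for a
unitary $w$.
\end{lemma}

\begin{proof}
A vector in $\C^{d_i}\ot\C^l$ lies in $\C^{d_i}\ot H$ for a subspace $H$ of
dimension at most $d_i$. Hence membership in $\cD_A$ or $\cD_B$ is decided by
compressions to subspaces of dimension at most $n$ (cf.\ \cite[Lemma 3.4]{EHKM}).
Padding these compressions with zeros gives $\cD_A=\cD_B$, and the
Gleichstellensatz applies. For the second statement apply the first to $A$ and
$T(A)$, noting that minimality and $m$ depend only on the space $\cV$.
\end{proof}

The \df{support} of $v\in\C^d\ot\C^n$ is the smallest subspace $H$ with
$v\in H\ot\C^n$. Call $Z\in\cK_A(n)$ \df{$i$-regular} if $\ker(I-Z)$ is spanned by
one vector, whose support is the $i$th summand $\C^{d_i}$. This is an open
condition on the boundary of $\cK_A(n)$, and it passes from $Z$ to $Z\oplus0$.
The next lemma is close to results on exposed and smooth points in
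\cite{Kri,HKV}. Its proof uses a fixed point argument familiar from Arveson's
boundary theorem, cf.\ \cite{Far}.

\begin{lemma}\label{lem:regular}
For each $i$ there is an $i$-regular point in $\cK_A(d_i)$.
\end{lemma}

\begin{proof}
Put $k=d_i$, $C=A^i$ and $A'=\bigoplus_{j\ne i}A^j$. Let $\Gamma$ be the matrix
convex hull of $0$, $A'$ and the compressions of $C$ to proper subspaces. We
claim $C\notin\Gamma$.

Otherwise $C=\Theta(C)+\Psi(A')$, where $\Psi$ is completely positive,
$\Theta(a)=\sum V_s^*aV_s$ with singular $V_s\in M_k$, and
$\Theta(I)+\Psi(I)\preceq I$. If $\Theta$ has spectral radius less than $1$, then
$C=\Psi'(A')$ for the completely positive map $\Psi'=\sum_{l\ge0}\Theta^l\Psi$,
and $\Psi'(I)\preceq I$. This makes $C$ redundant or zero, which is excluded. So
the spectral radius is $1$. By the Perron--Frobenius theorem for cones there is a
nonzero $\rho\succeq0$ with $\sum V_s\rho V_s^*=\rho$. Choose $\rho$ of maximal
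rank. As $\tr\rho\Theta(a)=\tr\rho a$ for all $a$, we get $\tr\rho\Psi(I)=0$, and
thus $\Psi(\cdot)\rho=0$. For $c\in\pi_i(\cV)$ it follows that
$\Theta(c)\rho=c\rho$, whence
\[
 \sum_s\|(cV_s-V_sc)\rho^{1/2}\|_2^2=\tr\rho\,c^*(\Theta(I)-I)c\le0.
\]
Therefore $c\rho c^*$ satisfies the same fixed point equation as $\rho$. By
maximality the range of $\rho$ is invariant under $\pi_i(\cV)$, so $\rho$ is
invertible. Now each $V_s$ commutes with $\pi_i(\cV)$, and is thus a singular
scalar matrix. Hence $\Theta=0$, a contradiction.

By the Effros--Winkler theorem there is $X\in M_k^g$ with $L_C(X)\not\succeq0$
and $L_Y(X)\succeq0$ for $Y\in\Gamma$. Shrink $X$ so that $L_C(X)$ is positive
semidefinite and singular. Then $L_Y(X)\succ0$ for $Y\in\Gamma$. So each nonzero
vector in $\ker L_A(X)$ lies in $\C^k\ot\C^k$ and is invertible when viewed as a
$k\times k$ matrix. A complex space with this property has dimension at most one.
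\end{proof}

For $a\in M_n$ let $\sL_a$ and $\sR_a$ be left and right multiplication by $a$ on
$M_n$. The map $a\ot b\mapsto\sL_a\sR_b$ is a linear isomorphism
$M_n\ot M_n\to\End(M_n)$; this will be used to compare coefficients. The last
lemma is the known description of the generators of groups of positive maps,
cf.\ \cite{Dam}.

\begin{lemma}\label{lem:lyap}
Let $n\ge2$ and $\theta\in\End(M_n)$. If $p^*\theta(qq^*)p=0$ whenever
$p,q\in\C^n$ are orthogonal, then $\theta=\sL_a+\sR_b$ for some $a,b$.
\end{lemma}

\begin{proof}
Define a sesquilinear form on $M_n$ by
$\beta(qp^*,q'p'^*)=p^*\theta(qq'^*)p'$. Then $\beta(J,J)=0$ on the connected
complex manifold of rank one nilpotents $J$. By polarization $\beta(J,J')=0$ for
any two of them, hence for all traceless $J,J'$. So
$\beta(J,J')=\tr(aJ)\,\overline{\tr J'}+\tr(J)\,\overline{\tr(b^*J')}$ for some
$a,b$, which is the claim.
\end{proof}

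\section{One-Parameter Groups of Symmetries}\label{sec:groups}

This section proves Theorem \ref{thm:linear}(1) and Theorem \ref{thm:one}.
The real linear bijections of $\cK_A(n)$ form a compact group, because they
preserve the norm ball $\cK_A(n)\cap-\cK_A(n)$. Let $\fg$ be its Lie algebra and
$\fg_\C\subset\End(\cV\ot M_n)$ the complexification. Differentiating at a
maximum gives the \df{tangency condition}
\begin{equation}\label{eq:tangent}
 \langle\delta(Z)v,v\rangle=0\qquad(\delta\in\fg_\C,\ Z\in\cK_A(n),\ Zv=v).
\end{equation}

\subsection{Set up for the Proof of Theorem \ref{thm:linear}(1)}

Let $n\ge2$. For $S\in\End(\cV)$ define $S^\sharp y=(Sy^*)^*$ and
\[
 D_S(a)=S\ot\sL_a-S^\sharp\ot\sR_a.
\]
Let $\fs$ be the real vector space of those $S$ with $D_S(a)\in\fg_\C$ for all
traceless $a$. It contains $\id$, since $\cK_A(n)$ is invariant under unitary
conjugation.

\begin{prop}\label{prop:shape}
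The space $\fg_\C$ is spanned by its elements of the form $S\ot\id$ together with
the $D_S(a)$, where $\tr a=0$ and $S\in\fs$ is an idempotent commuting with
$S^\sharp$.
\end{prop}

\begin{proof}
Let $\delta\in\fg_\C$, let $p,q$ be orthogonal unit vectors, and let
$y\in\cK_A(1)$ and $yu=u$. For small self-adjoint $y'\in\cV$ the point
$y\ot pp^*+y'\ot qq^*$ lies in $\cK_A(n)$ and fixes $u\ot p$. By
\eqref{eq:tangent},
\[
 \langle\delta(y'\ot qq^*)(u\ot p),u\ot p\rangle=0.
\]
The functionals $\langle\,\cdot\,u,u\rangle$ that occur span the dual of $\cV$,
since every nonzero self-adjoint element of $\cV$ has a real multiple with
largest eigenvalue $1$. Lemma \ref{lem:lyap} now shows that $\delta$ is a sum of
terms $S\ot\sL_a$ and $T\ot\sR_b$.

The space $\fg_\C$ is a module for $U(n)$ acting by conjugation. By Schur's lemma
it is spanned by elements $S\ot\id$ and by the maps $S\ot\sL_a-T\ot\sR_a$, where
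$a$ runs over all traceless matrices and $(S,T)$ over a subspace of
$\End(\cV)^2$. Since $\fg$ preserves self-adjointness, this subspace is stable
under $(S,T)\mapsto(T^\sharp,S^\sharp)$. So it is spanned by the pairs
$(S,S^\sharp)$ with $S\in\fs$.

Fix $S\in\fs$, put $T=S^\sharp$, and take noncommuting traceless $a,b$. Modulo
left and right multiplications, $[D_S(a),D_S(b)]$ equals
$-[S,T]\ot(\sL_a\sR_b-\sL_b\sR_a)$. Hence $[S,T]=0$. It follows that
$[D_S(a),D_{S^j}(b)]=D_{S^{j+1}}([a,b])$, so $\fs$ contains all real polynomials
in $S$. Finally let $a=E_{11}-E_{22}$. Then $iD_S(a)\in\fg$, so by compactness
$D_S(a)$ is diagonalizable with real eigenvalues. It acts as $S-T$ on
$\cV\ot E_{11}$ and as $S+T$ on $\cV\ot E_{12}$. These two maps commute, so $S$ is
diagonalizable with real eigenvalues. Its spectral idempotents lie in $\fs$.
\end{proof}

\subsection{Construction of Multipliers}

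Fix an idempotent $S\in\fs$ commuting with $T=S^\sharp$, and an index $i$. Write
$\pi=\pi_i$ and $k=d_i$, and abbreviate $S\ot\id$ to $S$. We seek $P\in M_k$ with
\begin{equation}\label{eq:P}
 P=P^*,\qquad \pi(Sy)=P\pi(y)\quad(y\in\cV).
\end{equation}
Let $Z^0\in\cK_A(k)$ be $i$-regular. Since its largest eigenvalue is simple, any
self-adjoint element of $\cV\ot M_n$ that is close to $Z^0\oplus0$ and has
eigenvalue $1$ belongs to $\cK_A(n)$.

\begin{lemma}\label{lem:small}
If $k<n$, then \eqref{eq:P} has a solution.
\end{lemma}

\begin{proof}
Let $Z=Z^0\oplus0$ fix $v=\sum_{j\le k}v_j\ot e_j$, where the $v_j$ are a basis of
$\C^k$. Suppose $y_j\in\cV$ and $\sum\pi(y_j)v_j=0$. Then
$z=\sum y_j\ot E_{k+1,j}$ satisfies $zv=0=z^*v$. Applying \eqref{eq:tangent} to
$Z+\epsilon z+\bar\epsilon z^*$ for small $\epsilon\in\C$ gives
$\langle D_S(a)(z)v,v\rangle=0$. For $a=E_{l,k+1}$ with $l\le k$ this reads
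$\langle\sum\pi(Sy_j)v_j,v_l\rangle=0$. Hence $\sum\pi(Sy_j)v_j=0$.

Consequently there is $P\in M_k$ with $\pi(Sy)=P\pi(y)$, and then
$\pi(Ty)=\pi(y)P^*$. Apply \eqref{eq:tangent} at $Z$ with
$a=a_0\oplus(-\tr a_0)\oplus0$. This gives
$\langle((P-P^*)\ot a_0)v,v\rangle=0$ for all $a_0\in M_k$, so $P=P^*$.
\end{proof}

If $k=n$ there is no spare row for this perturbation. We extract a polynomial
identity instead. For $x=\sum y_j\ot x_j\in\cV\ot M_k$ put
\[
 \ell(x)=\sum\pi(y_j)x_j,\qquad r(x)=\sum x_j\pi(y_j),\qquad
 \cE=\{x:\ell(x)=r(x)\}.
\]
As $\ell(x^*)=r(x)^*$, the subspace $\cE$ is self-adjoint.

\begin{lemma}\label{lem:identity}
If $k=n\ge2$, there is a linear functional $\mu$ on $\cE$ such that, for
$x,x'\in\cE$,
\begin{equation}\label{eq:identity}
 \ell(x)\ell(Sx')+\ell(x')\ell(Sx)-r(Tx)\ell(x')-r(Tx')\ell(x)
 =\mu(x)\ell(x')+\mu(x')\ell(x).
\end{equation}
\end{lemma}

\begin{proof}
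Identify $v=\sum v_j\ot e_j\in\C^k\ot\C^k$ with the matrix $V$ having columns
$v_j$, so that $(c\ot b)v$ corresponds to $cVb^T$. Suppose $V$ is invertible and
$Z=\sum y_j\ot Z_j$ is self-adjoint, and put $x=\sum y_j\ot VZ_j^TV^*$. Then $x$
is self-adjoint, and $Zv=v$ if and only if $\ell(x)=VV^*$. In particular $Z^0$ and
its fixed vector $V_0$ give a point $x^0\in\cE$. Conversely, if $x\in\cE$ is
self-adjoint and near $x^0$, then $\ell(x)=VV^*$ with $V$ near $V_0$. So $x$
arises from some $Z\in\cK_A(k)$ near $Z^0$ with $Zv=v$.

Condition \eqref{eq:tangent} for all the $D_S(a)$ says that
\[
 \sum_j\big(V^*\pi(Sy_j)VZ_j^T-Z_j^TV^*\pi(Ty_j)V\big)
\]
is a scalar matrix. Multiplying by $V$ on the left and $V^*$ on the right, we see
that
\[
 q(x)=\ell(x)\ell(Sx)-r(Tx)\ell(x)
\]
is a multiple of $\ell(x)$. Thus the polynomial map $q\wedge\ell$ vanishes on an
open set of self-adjoint elements of $\cE$, hence on $\cE$. The space
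$\ell(\cE)\supseteq\ell(\cV\ot I)=\pi(\cV)$ has dimension at least $2$, so two
entries $\ell_1,\ell_2$ of $\ell$ are independent linear forms on $\cE$. From
$q_1\ell_2=q_2\ell_1$ we get $q_1=\mu\ell_1$ with $\mu$ linear. Then $q=\mu\ell$,
and \eqref{eq:identity} is the polarization of this equation.
\end{proof}

\begin{lemma}\label{lem:full}
If $k=n\ge2$, then \eqref{eq:P} has a solution.
\end{lemma}

\begin{proof}
For $\alpha,\beta\in\{0,1\}$ let $\cV_{\alpha\beta}$ be the subspace on which
$S=\alpha$ and $T=\beta$, and put $\cC_{\alpha\beta}=\pi(\cV_{\alpha\beta})$. Then
$\cV=\bigoplus\cV_{\alpha\beta}$ and $\cC_{\alpha\beta}^*=\cC_{\beta\alpha}$. Let
$y\in\cV_{\alpha\beta}$, $z\in\cV_{\gamma\delta}$, $a=\pi(y)$ and $b=\pi(z)$, and
write $\mu(y)$ for $\mu(y\ot I)$. Equation \eqref{eq:identity} gives
\begin{equation}\label{eq:scalar}
 (\gamma-\beta)ab+(\alpha-\delta)ba=\mu(y)b+\mu(z)a.
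\end{equation}

\emph{Step 1: $\mu$ vanishes on $\cV\ot I$.} If $a=0$, then \eqref{eq:scalar}
gives $\mu(y)=0$. Taking $z=y$ therefore shows $\mu=0$ on $\cV_{11}+\cV_{00}$.
Suppose $y\in\cV_{10}$ and $\mu(y)=1$. Taking $z=y$ shows that $a$ is a nonzero
idempotent, and $z\in\cV_{01}$ gives $\cC_{01}\subset\C a$. So $a=a^*$ and
$\cC_{10}=\cC_{01}=\C a$. Further, $ab=b$ for $b\in\cC_{11}$ and $ba=b$ for
$b\in\cC_{00}$. These spaces are self-adjoint, so $a$ is a two-sided identity for
$\pi(\cV)$, and $a=I$. But then $y\ot c\in\cE$ for every $c\in M_k$, and
\eqref{eq:identity} gives $c^2\in\C c$, which is absurd. Hence $\mu=0$ on
$\cV_{10}$. Taking $y=z^*$ shows $\mu=0$ on $\cV_{01}$.

Now \eqref{eq:scalar} and its adjoint say that
\begin{equation}\label{eq:zero}
 \cC_{10}\cC_{11}=\cC_{00}\cC_{10}=\cC_{11}\cC_{01}=\cC_{01}\cC_{00}=0,
\end{equation}
that any two elements of $\cC_{10}$ anticommute, and that $\cC_{11}$ commutes with
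$\cC_{00}$. In the next two steps we apply \eqref{eq:identity} to
\[
 x=y\ot b+z\ot a\in\cE,\qquad x'=y'\ot I,
\]
and write $c=\pi(y')$. We may assume $a\ne0$.

\emph{Step 2: $\cC_{10}\cC_{10}=0$.} Take $y,y'\in\cV_{10}$ and $z\in\cV_{01}$. Then
$\ell(x)=ab+ba$ and $\ell(Sx)=r(Tx)=ab$, so $bac+cab=\mu(x)c$. The choice $y'=y$
gives $\mu(x)=0$, because $a^2=0$. As $ac=-ca$, the product $ca$ commutes with
$\cC_{01}$, hence with its own adjoint. Since $(ca)^2=0$, we get $ca=0$.

\emph{Step 3: $\cC_{11}\cC_{00}=0$.} Take $y\in\cV_{11}$ and $z\in\cV_{00}$. Then
$\ell(x)=2ab$ and $\ell(Sx)=r(Tx)=ab$. We obtain $[ab,c]=\mu(x)c$ for
$y'\in\cV_{11}$, and $[c,ab]=\mu(x)c$ for $y'\in\cV_{00}$. Again $y'=y$ gives
$\mu(x)=0$. Together with \eqref{eq:zero} this shows that $ab=ba$ commutes with
$\pi(\cV)$. So every such product is a scalar matrix. If some $ab\neq0$, then $a$
and $b$ are invertible, $\cC_{10}=\cC_{01}=0$, $\cC_{11}=\C b^{-1}$ and
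$\cC_{00}=\C a^{-1}$. Then $\pi(\cV)$ is commutative, contradicting $k\ge2$.

We have shown $(\cC_{11}+\cC_{10})^*(\cC_{01}+\cC_{00})=0$. The orthogonal
projection $P$ onto the span of the ranges of $\cC_{11}+\cC_{10}$ satisfies
\eqref{eq:P}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}(1)}

For $N$ as in the theorem, $[N,\cV\ot M_n]\subset\cV\ot M_n$, so the group it
generates preserves $\cK_A(n)$. It remains to show that the maps $[N,\cdot\,]$
span $\fg_\C$.

Suppose $S\ot\id\in\fg$. By Lemma \ref{lem:gleich} the maps $e^{tS}$ lie in the
image of the compact group $\{w\in U(d):w\cV w^*=\cV\}$. Passing to Lie algebras,
$S=i[N_0,\cdot\,]$ with $N_0$ self-adjoint. The unitaries $e^{itN_0}$ normalize
$\cA$, and so by continuity they commute with its central projections. Hence
$N_0\in\cA$. This settles the case $n=1$.

Let $n\ge2$ and let $S$ be an idempotent as in Proposition \ref{prop:shape}. Since
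$n\ge m$, Lemmas \ref{lem:small} and \ref{lem:full} provide a self-adjoint
$P\in\cA$ with $Sy=Py$, and thus $S^\sharp y=yP$. So $P\in\cM$ and
$D_S(a)=[P\ot a,\cdot\,]$. Proposition \ref{prop:shape} finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm:one}}\label{sec:proofone}

Since $U^{-1}$ is a limit of positive powers of $U$, we have $U\cD_A(n)=\cD_A(n)$.

In case (1), Lemma \ref{lem:gleich} gives a unitary $w$ with $wAw^*=\omega A$. We
argue as in \cite{EHKM,MT}. Each $A_j$ maps the $\lambda$-eigenspace of $w$ into
the $\omega\lambda$-eigenspace. As $w$ has at most $d$ eigenvalues, its spectrum
splits into maximal chains $\lambda,\omega\lambda,\dots,\omega^k\lambda$, none of
which closes up. Each chain gives a summand \eqref{eq:super}.

In case (2), the unitaries $U'$ with $U'\cD_A(n)=\cD_A(n)$ form a closed normal
subgroup of $U(n)$. It is not central, so it contains $SU(n)$. Let $(a_s)$ be a
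basis of the traceless self-adjoint matrices. Apply Theorem \ref{thm:linear}(1) to
the group induced by $X\mapsto e^{ita_1}X$, and write its generator as
$N=P_0\ot I+\sum P_s\ot a_s$ with self-adjoint coefficients. Taking the part that
is complex linear in $X$ gives $\Lambda_A(a_1X)=[N,\Lambda_A(X)]$. Comparing the
coefficients of $\sL_{a_1}$ and $\sR_{a_1}$ yields $P_1A_j=A_j$ and $A_jP_1=0$. So
$A$ has the form \eqref{eq:ball} with respect to $\ker(I-P_1)$ and its orthogonal
complement.\qed

\section{Linear Isomorphisms Between Levels}\label{sec:iso}

\subsection{Proof of Theorem \ref{thm:linear}(2)}

The maps listed in the theorem take $\cV_A\ot M_n$ onto $\cV_B\ot M_n$ and
preserve adjoints and spectra. So they take $\cK_A(n)$ onto $\cK_B(n)$.
Conversely, let $\Phi$ be a linear bijection of these sets, extended complex
linearly.

\emph{Step 1: $\Phi$ respects the multipliers.} Let $q_1,\dots,q_s$ be the minimal
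central projections of $\cM_A$. Then $q_j\cM_A\cong M_{k_j}$ with $k_j\le m$. The
algebra $\cM_A\ot M_n$ contains the group $H_A=\prod_jSU(nk_j)$. Its Lie algebra
$\fh$ embeds in $\fg$, because an element commuting with $\cV\ot M_n$ is central
in $\cA\ot M_n$. By part (1), $\fh$ is an ideal of $\fg$, and $\fg/\fh$ is a
quotient of a subalgebra of $\bigoplus\mathfrak u(d_i)$. So the simple ideals of
$\fg$ outside $\fh$ have rank at most $m-1<n-1$, while those inside have rank at
least $n-1$. The same holds for $B$. Since $H_A$ and $H_B$ are simply connected,
there is an isomorphism $\theta:H_A\to H_B$ with
\[
 \Phi(uZu^*)=\theta(u)\Phi(Z)\theta(u)^*\qquad(u\in H_A).
\]

\emph{Step 2: removing the transposition.} On each simple factor, $\theta$ is the
restriction of a linear or a conjugate linear $*$-isomorphism of matrix algebras.
If $n=2$, all factors are $SU(2)$; we take all these isomorphisms linear and put
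$e=0$.

Let $n\ge3$. The standard representation $\sigma_j$ of the $j$th factor is then
not equivalent to $\bar\sigma_j$. The space $q_j\cV q_l\ot M_n$ is a multiple of
$\sigma_j\ot\bar\sigma_l$. Thus, for $j\ne l$, neither $\sigma_j\ot\sigma_l$ nor
its conjugate occurs in $\cV\ot M_n$, and likewise for $B$. So $\theta$ has the
same type on the factors $j$ and $l$ whenever $q_j\cV q_l\ne0$. Let $e$ be the sum
of the $q_j$ of conjugate linear type. Then $e$ commutes with $\cV$, so it is
central in $\cA$. We have $\tau_e(uZu^*)=u'\tau_e(Z)u'^*$ with
$u'=\overline{eu}+(I-e)u$. Replace $A$ by the minimal tuple $\tau_e(A)$ and $\Phi$
by $\Phi\circ\tau_e$.

In either case $\theta$ now extends to a $*$-isomorphism
$\cM_A\ot M_n\to\cM_B\ot M_n$. Any two unital $*$-embeddings of $M_n$ in a finite
dimensional $C^*$-algebra are unitarily conjugate. After composing $\Phi$ with
conjugation by a unitary in $\cM_B\ot M_n$, we may therefore assume that $\Phi$
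commutes with conjugation by $U(n)$. By Schur's lemma,
\[
 \Phi(y\ot X)=Ty\ot X+T_0y\ot(\tr X)I
\]
for linear maps $T,T_0$ that preserve adjoints.

\emph{Step 3: removing the trace term.} On diagonal matrices, $\Phi$ restricts to a
linear bijection of the Cartesian powers $\cK_A(1)^n\to\cK_B(1)^n$. Its dual gives
a bijection between the nonzero extreme points of the polars. The polar of
$\cK_B(1)^n$ is the convex hull of $n$ copies of the compact set
$\cK_B(1)^\circ$, one in each coordinate. Its nonzero extreme points are thus the
tuples with exactly one nonzero entry, that entry being extreme in
$\cK_B(1)^\circ$. If $\varphi\ne0$ is extreme in $\cK_B(1)^\circ$, it follows that
\[
 (\varphi T+\varphi T_0,\ \varphi T_0,\dots,\varphi T_0)
\]
has exactly one nonzero entry. For $n\ge3$ this forces $\varphi T_0=0$. These
$\varphi$ span the dual of $\cV_B$, because $\cK_B(1)$ contains no line. So
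$T_0=0$, and Lemma \ref{lem:gleich} completes the proof.

If $n=2$, then $A$ and $B$ are diagonal, and by minimality the nonzero extreme
points of the polars at level one are the coordinate functionals. The bijection
just described shows that, after permuting coordinates, the $i$th coordinate of
$\Phi(Z)$ is either $\pi_i(Z)$ or
\[
 \tr(\pi_i(Z))I-\pi_i(Z)=J\pi_i(Z)^TJ^*,\qquad J=E_{12}-E_{21}.
\]
Let $f$ be the projection onto the coordinates of the second kind. Taking
$Z=y\ot I$ gives $\cV_B=\cV_A$. Taking $Z=y\ot X$ with $\tr X=0$ then gives
$f\in\cM$. So $\Phi$ is $\tau_f$ followed by conjugation by
$f\ot J+(I-f)\ot I$.\qed

\subsection{Examples}

\begin{example}\label{ex:hidden}
Let $m\ge2$. We construct $A$ with $m(A)=m$ for which Theorems \ref{thm:one} and
\ref{thm:linear}(1) fail at level $m-1$. Let $B=(E_{12}\oplus0,\,0\oplus E_{12})$,
so that $\cD_B$ is the bidisk of pairs of contractions. Let $Y$ be an irreducible
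pair of $m\times m$ unitaries. If a compression of a contraction is unitary, then
the subspace is reducing. Hence $Y$ is not in the matrix convex hull of
$\cD_B(m-1)$. The Effros--Winkler theorem gives $C\in M_m^2$ with $L_C\succeq0$ on
$\cD_B(m-1)$ and $L_C(Y)\not\succeq0$. Shrink $C$ slightly and then perturb it.
Keeping $L_C(Y)\not\succeq0$, we can arrange that $L_C\succ0$ on the compact set
$\cD_B(m-1)$, that $C$ is irreducible, and that $\tr C_1\ne0$.

The tuple $A=B\oplus C$ is minimal. Indeed, $Y$ shows that $C$ is needed, and both
summands of $B$ are needed because $L_C\succ0$ near $\cD_B(1)$. The level
$\cD_A(m-1)=\cD_B(m-1)$ is invariant under all left multiplications by unitaries.
But $\tr A_1\ne0$. So $A$ has neither normal form, and the rotations of
$\cK_A(m-1)$ are not implemented by unitary conjugation.
\end{example}

\begin{example}
Let $m\ge2$ and $A=(E_{jl}\oplus E_{lj})_{j,l=1}^m$. Then
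$\cV=\{y\oplus y^T:y\in M_m\}$. So $\cK_A(m)$ may be identified with the set of
self-adjoint $Z\in M_m\ot M_m$ such that $I-Z$ and its partial transpose are both
positive semidefinite. Neither condition implies the other, so $A$ is minimal. If
$a\oplus b\in\cM$, then $by^T=y^Ta^T$ for all $y$; hence $\cM=\C I$. Every map in
Theorem \ref{thm:linear}(2) therefore preserves $M_m\ot I$. The flip of the two
tensor factors preserves $\cK_A(m)$ but not $M_m\ot I$. Thus Theorem
\ref{thm:linear}(2) fails for $n=m$.
\end{example}

\begin{example}
The condition on $\omega$ in Theorem \ref{thm:one}(1) cannot be relaxed to
$1\le k<d$. For a primitive $d$th root of unity $\omega$, the matrix
$A=\operatorname{diag}(1,\omega,\dots,\omega^{d-1})$ is minimal and unitarily
equivalent to $\omega A$, but it is not nilpotent.
\end{example}

\section{Holomorphic Rotations Can Be Made Linear}\label{sec:holo}

This section proves Theorem \ref{thm:holo}, whose hypotheses are now in force.
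Write $\cX_l=\cX\ot M_l$ and $L(Z)=I-Z-Z^*$, and identify $\cP_A(l)$ with
$\Omega_l=\{Z\in\cX_l:L(Z)\succ0\}$. The \df{Cayley transform}
$W=\sC(Z)=Z(I-Z)^{-1}$ satisfies
\begin{equation}\label{eq:cayley}
 L(Z)=(I-Z)(I-WW^*)(I-Z)^*.
\end{equation}
It maps $\{Z\in\cA\ot M_l:L(Z)\succ0\}$ biholomorphically onto the open unit ball.
Its connection with convexotonic maps comes from \cite{AHKM,HKMV}, and evaluation
on block triangular matrices, used below, is a standard device of free analysis.

The $\Omega_l$ are convex and contain no complex line, so they are biholomorphic to
bounded domains. Hence the following theorems of H.~Cartan apply \cite{Nar}. The
automorphisms form a Lie group with compact isotropy groups. An automorphism is
determined by its value and derivative at one point. The identity component of the
automorphism group of a product of two such domains acts on each factor separately.
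We also use that a compact group of automorphisms of a convex domain without complex
lines has a fixed point \cite[Section 12]{Fra}.

Let $\fk$ be the Lie algebra of complete holomorphic vector fields on $\Omega_n$ that
vanish at $0$. It is a finite dimensional $U(n)$-module under conjugation, and
$\xi\mapsto\xi'(0)$ is injective and equivariant.

\subsection{Vector Fields Vanishing at the Origin}

\begin{lemma}\label{lem:quadratic}
Let $l\ge2$ and $\eta=\sum\eta_s\ot b_s\in\cA\ot M_l$, with $(b_s)$ a basis of $M_l$.
Then $Z\eta Z\in\cX_l$ for all $Z\in\cX_l$ if and only if $\cX\eta_s\cX\subset\cX$
for all $s$.
\end{lemma}

\begin{proof}
Sufficiency is clear. For necessity, polarize at $y\ot X$ and $y'\ot X'$, and apply a
functional $\varphi$ vanishing on $\cX$. This gives $XbX'+X'b'X=0$ for all $X,X'$,
where $b=\sum\varphi(y\eta_sy')b_s$ and $b'=\sum\varphi(y'\eta_sy)b_s$. Taking $X'=I$
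shows that $b=-b'$ is scalar. As $M_l$ is not commutative, $b=0$.
\end{proof}

\begin{lemma}\label{lem:extend}
For each $i$ there is $Z^0\in\cX_{n-2}$ such that $Z^0+Z^{0*}$ is $i$-regular and every
$\xi\in\fk$ extends holomorphically to a neighborhood of $Z^0\oplus0_2$.
\end{lemma}

\begin{proof}
Let $\lambda(Z)$ be the largest eigenvalue of $Z+Z^*$. Let $O\subset\cX_{n-2}$ consist
of the positive multiples of those $Z$ for which $Z+Z^*$ is $i$-regular. By Lemma
\ref{lem:regular}, $O$ is a nonempty open cone, and $\lambda$ is real analytic on it.

We claim that $\lambda$ has a nonzero derivative in the direction $[b,Z]$ for some
$Z\in O$ and some self-adjoint $b\in M_{n-2}$. Otherwise, being unitarily invariant,
$\lambda$ is locally constant on similarity orbits in $O$. Take $Z\in O$ with
$\lambda(Z)=1$ and unit eigenvector $v$, and put $Z(s)=e^{sb}Ze^{-sb}$ for arbitrary $b$
and small $s\in\C$. The real part of the holomorphic function $\langle Z(s)v,v\rangle$
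is maximal at $0$, so the function is constant. Thus $(Z(s)+Z(s)^*)v=v$, and applying
$\partial/\partial s$ gives $[b,Z]v=0$. Since $v$ is cyclic for $I\ot M_{n-2}$ in
$\C^{d_i}\ot\C^{n-2}$, it follows that $\pi_i(Z)\in M_{d_i}\ot I$. This cannot hold on an
open set, as $n-2\ge2$ and $A^i\neq0$.

So choose $Z^0\in O$ with $\lambda(Z^0)=1$, and $b=b^*$ making the derivative negative.
Put $h_s=e^{sb}\oplus I_2$. There are $s_0>0$ and a ball about $Z^0\oplus0$ such that,
for $Z$ in the ball, $\lambda(h_sZh_s^{-1})$ decreases on $[0,s_0]$ and is less than $1$
at $s_0$. For imaginary $s$, define $\xi_s\in\fk$ by
\[
 \xi(Z)=h_s^{-1}\xi_s(h_sZh_s^{-1})h_s.
\]
By finite dimensionality, $s\mapsto\xi_s$ extends to an entire function with values in
$\fk+i\fk$. For $Z$ in both the ball and $\Omega_n$, the identity continues analytically
along $[0,s_0]$. At $s=s_0$ its right side is holomorphic on the whole ball.
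\end{proof}

\begin{prop}\label{prop:mobius}
For each $\xi\in\fk$ there are self-adjoint $P,P'\in\cA\ot M_n$ with
\begin{equation}\label{eq:mobius}
 \xi(Z)=i\big(PZ-ZP'-Z(P-P')Z\big).
\end{equation}
Equivalently, $\sC$ carries the flow of $\xi$ to $W\mapsto e^{itP}We^{-itP'}$.
\end{prop}

\begin{proof}
The equivalence follows from $\sC'(Z)[\xi]=(I-Z)^{-1}\xi(I-Z)^{-1}$.

\emph{Step 1: reduction.} Let $p,q\in\C^n$ be orthogonal unit vectors. Averaging $\xi$
over conjugation by $e^{itpp^*}$ does not change the compression of
$\xi'(0)(y\ot qq^*)$ to $\C^d\ot p$. The flow of the averaged field preserves the fixed
set $\Omega_1\times\Omega_{n-1}$ of this circle and acts on its factors separately. So
that compression is zero. By Lemma \ref{lem:lyap} and Schur's lemma, $\fk$ is spanned by
the $U(n)$-conjugates of fields with
\begin{equation}\label{eq:jet}
 \xi'(0)=S_0\ot\id+\sum_{s=1}^3\big(S_s\ot\sL_{0\oplus a_s}+T_s\ot\sR_{0\oplus a_s}\big),
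\end{equation}
where $a_1,a_2,a_3$ is a basis of the traceless self-adjoint $2\times2$ matrices. It
suffices to treat such a field.

Its flow $F=F^t$ commutes with conjugation by $e^{is}I_{n-2}\oplus I_2$. On
$\Omega_{n-2}\times\Omega_2$ it therefore acts as a product $F_1\times F_2$. Comparing
weights of this circle in the Taylor expansion in $z$ gives
\[
 F\begin{pmatrix}X&0\\z&Y\end{pmatrix}
 =\begin{pmatrix}F_1X&0\\\Delta(X,Y)z&F_2Y\end{pmatrix}
\]
with $\Delta(X,Y)$ linear. The argument lies in $\Omega_n$ exactly when
$\|L(Y)^{-1/2}zL(X)^{-1/2}\|<1$. As $F^{-1}$ has the same form,
\begin{equation}\label{eq:isometry}
 \|L(F_2Y)^{-1/2}(\Delta(X,Y)z)L(F_1X)^{-1/2}\|=\|L(Y)^{-1/2}zL(X)^{-1/2}\|.
\end{equation}

\emph{Step 2: passing to the boundary.} Fix $i$ and take $Z^0$ from Lemma
\ref{lem:extend}. For small $t$, the map $F$ extends biholomorphically near
$Z^0\oplus0$, is close to the identity there, and takes boundary points to boundary
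points. Thus $\Delta(Y)=\Delta(Z^0,Y)$ is holomorphic and invertible for $Y$ near $0$.
Also, the kernels of $L(Z^0)$ and $L(F_1Z^0)$ are spanned by unit vectors $v$ and $v'$
with support $\C^{d_i}$.

Put $X=\rho Z^0$ and let $\rho\uparrow1$. If $\epsilon,\epsilon'$ are the least
eigenvalues of $L(X)$ and $L(F_1X)$, then $\sqrt\epsilon L(X)^{-1/2}\to vv^*$ and
$\sqrt{\epsilon'}L(F_1X)^{-1/2}\to v'v'^*$. Equation \eqref{eq:isometry} for a generic
$z$ shows that $\sqrt{\epsilon/\epsilon'}$ tends to some $\kappa\in(0,\infty)$. Then, for
all $z$ and all $Y$ near $0$,
\[
 \kappa\|L(F_2Y)^{-1/2}(\Delta(Y)z)v'\|=\|L(Y)^{-1/2}zv\|.
\]
Let $R$ be the span of the ranges of the $A^i_j$. The map $z\mapsto zv$ is onto
$R\ot\C^2$. Hence $\alpha(Y):zv\mapsto\kappa(\Delta(Y)z)v'$ is a well defined invertible
operator on $R\ot\C^2$, holomorphic in $Y$.

Put $W(Y)=\pi_i(\sC(Y))$ and $W'(Y)=\pi_i(\sC(F_2Y))$; both have range in $R\ot\C^2$. On
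this space let $\beta(Y)=(I-F_2Y)^{-1}\alpha(Y)(I-Y)$. By \eqref{eq:cayley}, the last
display says $\beta^*(I-W'W'^*)^{-1}\beta=(I-WW^*)^{-1}$. Inverting and polarizing,
\[
 I-W'(Y)W'(Y')^*=\beta(Y)\big(I-W(Y)W(Y')^*\big)\beta(Y')^*.
\]
Setting $Y'=0$ shows that $\beta$ is a constant unitary. So
$W(Y)^*\beta^*\zeta\mapsto W'(Y)^*\zeta$ preserves inner products and extends to a
unitary. Doing this for every $i$, we find, for each small $t$, unitaries
$U,U'\in\cA\ot M_2$ with
\[
 \sC(F_2Y)=U\sC(Y)U'^*.
\]
Thus the smooth curve $t\mapsto\sC\circ F_2$ lies in the orbit of $\sC$ under a compact
group acting linearly on a finite dimensional space of functions. Its velocity is tangent
to the orbit. So the generator of $F_2$ has the form \eqref{eq:mobius} with self-adjoint
$P,P'\in\cA\ot M_2$.

\emph{Step 3: returning to level $n$.} Write $P=P_0\ot I+\sum P_s\ot a_s$, and likewise for
$P'$. The generator of $F_2$ takes values in $\cX_2$. For its linear part this means that
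$P_0y-yP_0'$, $P_sy$ and $yP'_s$ lie in $\cX$ for $y\in\cX$ and $s\ge1$. For its quadratic
part, Lemma \ref{lem:quadratic} gives $\cX(P_s-P_s')\cX\subset\cX$ for $s\ge0$. Replace
$I_2$ by $I_n$ and $a_s$ by $0\oplus a_s$. Then \eqref{eq:mobius} defines a field
$\tilde\xi$ tangent to $\cX_n$. It is complete, as the Cayley transform shows, so
$\tilde\xi\in\fk$. Both $\xi'(0)$ and $\tilde\xi'(0)$ have the form \eqref{eq:jet}, and they
agree on $\cX\ot(0\oplus M_2)$. Hence they are equal, and $\xi=\tilde\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:holo}}

In the identity component of the automorphism group of $\Omega_n$, choose a maximal compact
subgroup $G$ containing the unitary conjugations. It is connected, and every compact
connected group of automorphisms is conjugate into it. It fixes a point, necessarily of the
form $b\ot I$. Translate $b$ to $0$. This replaces $A$ by a minimal subtuple of
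$L(b)^{-1/2}AL(b)^{-1/2}$, which does not increase $m$. The coefficients remain independent,
since the domain still contains no complex line. So we may assume that $G$ fixes $0$.

Let $\widetilde G$ be the compact group of pairs $(U,U')$ of unitaries in $\cA\ot M_n$ with
$U\sC(\Omega_n)U'^*=\sC(\Omega_n)$. Passing to tangent spaces at $0$ gives
$U\cX_nU'^*=\cX_n$. By Proposition \ref{prop:mobius}, every element of $G$ comes from
$\widetilde G$.

Let $\cQ$ be the set of $Q\in\cA\ot M_n$ such that $W(I+QW)^{-1}\in\cX_n$ for all
$W\in\sC(\Omega_n)$ near $0$. For $W=\sC(Z)$ this expression equals $Z(I-\eta Z)^{-1}$, where
$\eta=I-Q$. By Lemma \ref{lem:quadratic}, $Q\in\cQ$ if and only if
$\cX_n\eta\cX_n\subset\cX_n$. So $\cQ$ is an affine space containing $I$. The identity
\begin{equation}\label{eq:covariant}
 UWU'^*(I+QUWU'^*)^{-1}=U\,W(I+U'^*QUW)^{-1}\,U'^*
\end{equation}
shows that $\cQ$ is invariant under $Q\mapsto U'^*QU$ for $(U,U')\in\widetilde G$. Hence the
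Haar integral
\[
 Q=\int_{\widetilde G}U'^*U
\]
is a contraction in $\cQ$ fixed by $\widetilde G$. Since $\widetilde G$ contains the pairs
$(I\ot u,I\ot u)$, we have $Q=Q_0\ot I$.

Put $\eta=I-Q_0$, so that $\cX\eta\cX\subset\cX$. At every level $l$, the convexotonic map
\[
 \psi(Z)=Z(I-\eta Z)^{-1}=W(I+Q_0W)^{-1}
\]
is a biholomorphism of $\Omega_l$ onto
\begin{equation}\label{eq:image}
 \{Y\in\cX_l:\ Y^*Y\prec(I-Q_0Y)^*(I-Q_0Y)\}.
\end{equation}
Indeed, the inequality says that $W=Y(I-Q_0Y)^{-1}$ is defined and is a strict contraction,
and the inverse map is $Y\mapsto Y(I+\eta Y)^{-1}$. Both maps take values in $\cX_l$ by the
Cayley--Hamilton theorem. By a Schur complement, \eqref{eq:image} is $\cP_E(l)$ for
\[
 E=\begin{pmatrix}Q_0A&0\\(I-Q_0^*Q_0)^{1/2}A&0\end{pmatrix},
\]
which we replace by a minimal subtuple. By \eqref{eq:covariant}, $\psi$ carries each element
of $G$ to a linear map $Y\mapsto UYU'^*$. This proves the first assertion.

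In (1) and (2) only the ``only if'' parts need proof. In case (1), a circle acts on $\Omega_n$
with derivative $e^{it}\id$ at a fixed point. Conjugated into $G$ and transported by $\psi$, it
becomes linear, so it is the group of scalar rotations. Thus for each $t$ there is
$(U,U')\in\widetilde G$ with $UYU'^*=e^{it}Y$ on $\cX_n$. Since $U'^*QU=Q$, the pairs
$(U\ot I_k,U'\ot I_k)$ show that \eqref{eq:image} is circular at each level $nk$, hence at all
levels. Now apply \cite[Theorem 1.1]{EHKM}.

In case (2) we similarly obtain a homomorphism $SU(n)\times SU(n)\to G$ under which $\cX_n$ is a
multiple of $\sigma\boxtimes\bar\sigma$, where $\sigma$ is the standard representation. The group
is simply connected and $\widetilde G$ is compact, so the homomorphism lifts to a pair of unitary
representations $(U,U')$ in $\cA\ot M_n$, intertwined by $Q$. Their irreducible constituents have
dimension at most $mn<n^2$. So each constituent is trivial on one of the two factors. It follows
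that elements of $\cX_n$ have range in the components of $U$ of types $\sigma\boxtimes1$ and
$1\boxtimes\bar\sigma$. They vanish on all components of $U'$ except those of types
$1\boxtimes\sigma$ and $\bar\sigma\boxtimes1$. These four types are distinct since $n\ge3$, so
$\cX Q_0\cX=0$. Then $Y(I-Q_0Y)^{-1}=Y$, and \eqref{eq:image} is $\{\|Y\|<1\}$ at every level.
Hence $\cD_E$ is free circular, and \cite[Theorem 1.1]{EHKM} gives the form \eqref{eq:ball}.\qed

\begin{thebibliography}{HKMV}

\bibitem[AHKM]{AHKM} M. Augat, J.W. Helton, I. Klep, S. McCullough,
\emph{Bianalytic maps between free spectrahedra}, Math. Ann. 371 (2018); arXiv:1604.04952.

\bibitem[BKM]{BKM} R.G. Bettiol, M. Kummer, R.A.E. Mendes, \emph{Two results on the convex
algebraic geometry of sets with continuous symmetries}, arXiv:2408.03231.

\bibitem[BEZ]{BEZ} D.P. Blecher, E.G. Effros, V. Zarikian, \emph{One-sided $M$-ideals and
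multipliers in operator spaces, I}, Pacific J. Math. 206 (2002).

\bibitem[Dam]{Dam} T. Damm, \emph{Positive groups on $H^n$ are completely positive}, Linear
Algebra Appl. 393 (2004).

\bibitem[EW]{EW} E.G. Effros, S. Winkler, \emph{Matrix convexity: operator analogues of the
bipolar and Hahn--Banach theorems}, J. Funct. Anal. 144 (1997).

\bibitem[EHKM]{EHKM} E. Evert, J.W. Helton, I. Klep, S. McCullough, \emph{Circular free
spectrahedra}, J. Math. Anal. Appl. 445 (2017); arXiv:1604.05756.

\bibitem[Far]{Far} D. Farenick, \emph{Arveson's criterion for unitary similarity}, Linear
Algebra Appl. 435 (2011).

\bibitem[Fra]{Fra} S. Frankel, \emph{Complex geometry of convex domains that cover varieties},
Acta Math. 163 (1989).

\bibitem[HKM]{HKM} J.W. Helton, I. Klep, S. McCullough, \emph{The matricial relaxation of a
linear matrix inequality}, Math. Program. 138 (2013).

\bibitem[HKMV]{HKMV} J.W. Helton, I. Klep, S. McCullough, J. Vol\v{c}i\v{c}, \emph{Bianalytic
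free maps between spectrahedra and spectraballs}, J. Funct. Anal. 278 (2020); arXiv:1804.09743.

\bibitem[HKV]{HKV} J.W. Helton, I. Klep, J. Vol\v{c}i\v{c}, \emph{Geometry of free loci and
factorization of noncommutative polynomials}, Adv. Math. 331 (2018); arXiv:1708.05378.

\bibitem[Kad]{Kad} R.V. Kadison, \emph{A generalized Schwarz inequality and algebraic invariants
for operator algebras}, Ann. of Math. 56 (1952).

\bibitem[Kri]{Kri} T.-L. Kriel, \emph{An introduction to matrix convex sets and free
spectrahedra}, arXiv:1611.03103.

\bibitem[MT]{MT} S. McCullough, N. Tuovila, \emph{Reinhardt free spectrahedra},
arXiv:2012.02289.

\bibitem[Nar]{Nar} R. Narasimhan, \emph{Several Complex Variables}, University of Chicago Press,
1971.

\bibitem[Zal]{Zal} A. Zalar, \emph{Operator Positivstellens\"atze for noncommutative polynomials
positive on matrix convex sets}, arXiv:1602.00765.

\end{thebibliography}

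\end{document}
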